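\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Oz}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}{Theorem}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Silverman's conjecture for ramified mappings]{Silverman's conjecture for \\ ramified polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F : \A^d \to \A^d$ be a polynomial mapping over $\bar{\Q}$, with dynamical degree $\delta$. Silverman's conjecture predicts that the height along a Zariski-dense orbit grows at the exponential rate $\delta$.

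We deduce this from Vojta's conjecture, in every dimension, for all $F$ that have a non-constant Jacobian determinant and preserve no fibration. If $F$ contracts curves, we require the orbit to meet them only finitely often. The same rate is attained by each coordinate, and the method applies to a large class of rational mappings. The main step is unconditional: unless $\delta$ comes from a quotient of lower dimension, the canonical class is made big by adding a small weighted sum of the pull-backs of a polarization under the iterates of $F$.
\end{abstract}

\maketitle

\section{Introduction}

The following is the polynomial case of a conjecture of Silverman~\cite{silverman}. Kawaguchi and Silverman~\cite{ks} formulated it for the dominant rational self-maps of any smooth projective variety.

\begin{conj}[Silverman] \label{silverconj}
Let $F : \A^d \to \A^d$ be a polynomial mapping over $\bar{\Q}$, and put $\delta := \lim_n (\deg F^n)^{1/n}$. If $P \in \A^d(\bar{\Q})$ has a Zariski-dense orbit, then
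$$
\limsup_{n \to \infty} h(F^nP)^{1/n} = \delta.
$$
\end{conj}

The inequality $\limsup h(F^nP)^{1/n} \leq \delta$ is known for all dominant rational mappings and all well-defined orbits~\cite{silverman,matupper}. The problem is to rule out a persistent cancellation along one particular orbit.

The known lower bounds are best described by the ratios $\mu_i := \delta_i/\delta_{i-1}$ of the successive dynamical degrees, which satisfy $\delta = \mu_1 \geq \cdots \geq \mu_d$. An orbit is called \emph{generic} if it visits each proper closed subset only finitely many times. Matsuzawa~\cite{matgeneric} proved that the growth rate along a generic orbit is $1$ or one of the $\mu_i$. Matsuzawa and Wang~\cite{mw} obtained the conjecture for generic orbits when $\mu_2 < 1$; see~\cite{jw} for earlier work in the plane. When $\mu_1 > \mu_2 \geq 1$, these results do not decide which rate occurs. The cases that have been decided rely on further structure, such as a group law~\cite{silverman,ms}, or a regular action on a projective variety to which the minimal model program applies~\cite{mz,mzhong}. We refer to~\cite{survey} for a survey. Over a global function field, Dimitrov~\cite{dimitrov} used diophantine approximation to show that for additive polynomial mappings with $\delta > 1$ the height grows exponentially along dense orbits. He also raised the question of the growth of the individual coordinates.

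The recurrence $a_{n+2} = a_n^3 + a_{n+1}^2$ shows the kind of cancellation at issue. Here $\delta = 2$, but an integer solution with $a_{n+1} \approx -|a_n|^{3/2}$ at every step would grow at the rate $3/2$. Such a solution is an infinite chain of close approximations of cubes by squares, which suggests an input of the type of the $abc$ conjecture. We show that Vojta's conjecture is a sufficient input in all dimensions, with no condition on the $\mu_i$ or on the behavior of $F$ at infinity.

\subsection{Notation} \label{notat}
Let $k := \bar{\Q} \subset \C$. Throughout, $X \subset \proj^N$ is a smooth irreducible projective variety over $k$ of dimension $d \geq 1$, contained in no hyperplane. We write $H$ for its hyperplane class and $h$ for one plus the absolute logarithmic Weil height. We consider a dominant rational mapping $F : X \dashrightarrow X$, with dynamical degrees
$$
\delta_i := \lim_{n \to \infty} \big( (F^n)^*(H^i) \cdot H^{d-i} \big)^{1/n}, \qquad \delta = \delta(F) := \delta_1 .
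$$
For a polynomial mapping, $X = \proj^d$. For a divisor $D$ and a finite set $S$ of places containing the archimedean ones, $h_D = m_S(D,\cdot) + N_S(D,\cdot)$ is the usual decomposition of the height into the contributions from $S$ and from its complement. \emph{Almost all} means all outside some proper Zariski-closed subset.

If $M$ is a big $\Q$-divisor and $M'$ is any divisor on a smooth projective variety, Kodaira's lemma gives a $c > 0$ such that
\begin{equation} \label{kodaira}
h_M(x) \geq c\, h_{M'}(x) - O(1) \quad \textrm{for almost all algebraic points } x.
\end{equation}
Let $\Con(F)$ be the set of points of the domain of $F$ that are not isolated in their fibers, that is, the union of the contracted curves. There is a $C_0 \geq 1$ such that, on the domain of $F$,
\begin{equation} \label{step}
h(Fx) \leq C_0\, h(x), \qquad \textrm{and} \qquad h(x) \leq C_0\, h(Fx) \ \textrm{ if } x \notin \Con(F).
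\end{equation}
This follows by Noetherian induction from~(\ref{kodaira}), applied on a resolution of the graph of $F$ over each irreducible closed subset; compare~\cite{silequi}.

We call an orbit \emph{admissible} if it is well defined, is Zariski-dense, and visits $\Con(F)$ only finitely many times. Generic orbits are admissible, and so are all dense orbits of a mapping with finite fibers. The dynamical Mordell--Lang conjecture would make every dense orbit admissible.

\subsection{Factors} \label{factors}
A \emph{factor} of $F$ is a rational self-map $G$ of a variety $B$, together with a dominant $\pi : X \dashrightarrow B$ such that $\pi \circ F = G \circ \pi$. Equivalently, it is a field $k \subset E \subset k(X)$ with $F^*E \subset E$. The mapping $F$ is \emph{primitive} if it has no factor with $0 < \dim B < d$. It is \emph{$\delta$-primitive} if it has no such factor with $\delta(G) = \delta(F)$.

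We use the product formula of Dinh and Nguy\^en~\cite{dn}; see also~\cite{dang}. It reads
\begin{equation} \label{product}
\delta_i(F) = \max_j \, \delta_j(G)\, \delta_{i-j}(F|\pi),
\end{equation}
the maximum being over $0 \leq j \leq \dim B$ with $0 \leq i-j \leq r := d - \dim B$. The relative degree $\delta_i(F|\pi) \geq 1$ is the exponential growth rate of $(F^n|_W)^*(H^i) \cdot H^{r-i}$ on the closure $W$ of a very general fiber of $\pi$.

\subsection{Vojta's conjecture}
We need only the original form, for rational points and without truncation~\cite[Conj.~3.4.3]{vojta}.

\begin{conj}[Vojta] \label{vojtaconj}
Let $Y$ be a smooth projective variety over a number field $K$, let $D$ be a simple normal crossings divisor on $Y$ (possibly zero), and let $A$ be a big divisor. For each finite set $S$ of places and each $\epsilon > 0$, almost all $x \in Y(K)$ satisfy
$$
h_{K_Y + D}(x) \leq N_S(D,x) + \epsilon\, h_A(x) + O(1).
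$$
\end{conj}

Two proofs of a stronger statement were announced in December 2026, one by Alp\"oge and a collaborator and one by OpenAI~\cite{openai}; see the account in~\cite{levin}. We have not checked these proofs, and we keep Conjecture~\ref{vojtaconj} as an explicit hypothesis. For earlier uses of Vojta's conjectures in dynamics, see for instance~\cite{yasufuku,looper}.

\subsection{The main result}

\begin{thm} \label{main}
Assume Conjecture~\ref{vojtaconj}. Let $F : \A^d \to \A^d$ be a primitive polynomial mapping over $\bar{\Q}$ with non-constant Jacobian determinant. If $P \in \A^d(\bar{\Q})$ has an admissible orbit, then
$$
\lim_{n \to \infty} h(F^nP)^{1/n} = \delta.
$$
Moreover, $\limsup_n h(\lambda(F^nP))^{1/n} = \delta$ for every non-constant rational function $\lambda \in \bar{\Q}(\A^d)$ defined along the orbit.
\end{thm}

A proper polynomial mapping is finite. If its Jacobian is constant, then it is an automorphism, since $\C^d$ is simply connected. Hence we have the following.

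\begin{corol} \label{proper}
Conjecture~\ref{vojtaconj} implies Conjecture~\ref{silverconj} for every proper, primitive polynomial mapping that is not an automorphism.
\end{corol}

Behind Theorem~\ref{main} is an inequality for all integral points. Let $U \subset X$ be the complement of a divisor, and suppose that $F$ restricts to a morphism $U \to U$. By an \emph{integral set} we mean a set $\Sigma = \mathcal{U}(\Oz_{K,S})$, where $\mathcal{U}$ is a quasi-projective model of $U$, over the $S$-integers of a number field $K$, to which $F$ extends. Every orbit in $U(k)$ lies in an integral set.

\begin{thm} \label{integral}
Assume Conjecture~\ref{vojtaconj}. Suppose that $F : U \to U$ is $\delta$-primitive, and that for some $m \geq 1$ the open set $U_m \subset U$ on which $F^m$ is \'etale is of log general type.
\begin{itemize}
\item[(i)] Let $\Sigma$ be an integral set and let $1 < \sigma < \delta$. For each sufficiently large $n$,
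$$
h(F^nx) \geq \sigma^n h(x) \quad \textrm{for almost all } x \in \Sigma.
$$
\item[(ii)] Every admissible orbit in $U(k)$ has $\lim_n h(F^nP)^{1/n} = \delta$.
\end{itemize}
The hypotheses on $F$ hold whenever $F$ is primitive and does not restrict to an \'etale endomorphism of a dense open subset of $U$.
\end{thm}

The proof compares two estimates for the height relative to the canonical class of a high birational model of $X$. A \emph{model of level $n$} is a smooth projective variety $Y$ over $k$, with a birational morphism to $X$, such that $F^0, \ldots, F^n$ all induce morphisms $Y \to X$. Let $H_0, \ldots, H_n$ be the pull-backs of $H$ under these morphisms. The lower estimate comes from the next theorem, which is unconditional.

\begin{thm} \label{adjoint}
Let $F : X \dashrightarrow X$ be $\delta$-primitive, and let $\rho$ and $\epsilon$ be rational numbers with $1 \leq \rho < \delta$ and $\epsilon > 0$. There is an $n \geq 1$ such that, on every model $Y$ of level $n$, the $\Q$-divisor
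$$
K_Y + \epsilon \sum_{j=0}^n \rho^{-j} H_j
$$
is big.
\end{thm}

Thus $h_{K_Y}$ can be only slightly negative at a point whose next $n$ iterates grow slowly. On the other hand, Vojta's conjecture and the ramification of $F^m$ give $h_{K_Y} \leq -c\,h + O(1)$ at almost all points of $F^m(\Sigma)$, with a constant $c > 0$ that does not depend on $n$.

Sections~\ref{zero} and~\ref{auxiliary} prove Theorem~\ref{adjoint}. Section~\ref{upper} proves the upper estimate, and section~\ref{conclusion} compares the two. In section~\ref{cmpl} we treat rational mappings and give explicit examples in every dimension, including the recurrence above.

\subsection{Further problems}
Even granting Vojta's conjecture, we do not obtain all of Conjecture~\ref{silverconj}. We say nothing about dense orbits that return infinitely often to $\Con(F)$, should any exist. For an imprimitive $F$ and a generic orbit, one can pass to a factor of least dimension with the same dynamical degree. That factor is $\delta$-primitive, but it need not be ramified.

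The main remaining case is that of a constant Jacobian. It requires a different method, because the inequality in Theorem~\ref{integral}~(i) is false for polynomial automorphisms (see~\ref{sharp}). In the ramified case, we do not know whether $\sigma^n$ in that inequality can be replaced by a constant multiple of $\deg F^n$.

\section{A zero estimate along slow curves} \label{zero}

Fix a real number $\rho \geq 1$. We show that a covering family of curves whose degrees grow at most like $\rho^j$ produces a factor of $F$ with relative degree at most $\rho$. Forming a quotient by chains of curves, and bounding a degree by following multiplicities along a chain, are ideas from the work of Campana~\cite{campana}, Nadel~\cite{nadel} and Koll\'ar--Miyaoka--Mori~\cite{kmm} on Fano varieties. Lemma~\ref{diff} is a form of the differentiation lemma of Ein, K\"uchle and Lazarsfeld~\cite{ekl}. We give the proofs because we need them uniformly for all the iterates $F^j$.

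\subsection{Slow curves}
Let $k' \subset \C$ be a countable algebraically closed field and $W$ an irreducible variety over $k'$. A point of $W(\C)$ is \emph{$k'$-generic} if it lies in no proper closed subset defined over $k'$. The group $\Aut(\C/k')$ acts transitively on such points. The \emph{locus} of a point over $k'$ is the smallest closed subset defined over $k'$ that contains it.

A \emph{generic point} will mean a $k$-generic point of $X(\C)$. Every $F^j$ is defined and \'etale at a generic point, and maps it to a generic point.

Let $C \subset X_{\C}$ be an irreducible curve through a generic point. All but countably many points of $C$ are then generic, and restriction is an embedding of fields $k(X) \to \C(C)$. The iterate $F^j$ induces a morphism from the normalization $\widetilde{C}$ to $X_{\C}$. Let $\deg_j C$ be the degree of the pull-back of $H$ under this morphism. We call such a curve \emph{slow} if
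$$
\deg_j C = O(\rho^j) \qquad (j \to \infty).
$$
The conjugates of a slow curve under $\Aut(\C/k)$ are slow. So is the closure $C'$ of its image under $F$, since $\deg_j C' \leq \deg_{j+1} C$.

Let $E \subset k(X)$ be the field of functions that are constant on every slow curve. It is algebraically closed in $k(X)$, and $F^*E \subset E$. Put
$$
r := d - \trdeg_k E.
$$
If a slow curve exists, then $E \neq k(X)$, and so $r \geq 1$.

Write $x \sim y$ if there are generic points $x = x_0, \ldots, x_{\ell} = y$ and slow curves $C_1, \ldots, C_{\ell}$ with $x_{i-1}, x_i \in C_i$. This is an equivalence relation on the generic points, invariant under $\Aut(\C/k)$. Let $k_x$ denote the algebraic closure of $k(x)$ in $\C$.

\begin{lemma} \label{chain}
There are points $x \sim y$ with $\trdeg_{k_x} k_x(y) = r$.
\end{lemma}

\begin{proof}
Choose $x \sim y$ so that $s := \trdeg_{k_x} k_x(y)$ is maximal. Since $a(y) = a(x)$ for all $a \in E$, we have $s \leq r$. Let $V$ be the locus of $y$ over $k_x$. It is irreducible of dimension $s$.

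We claim that if $T \subset X_{\C}$ is an irreducible closed subset through $y$ whose very general point is equivalent to $y$, then $T \subset V$. Indeed, pick $z \in T$ with $z \sim y$ that is generic in $T$ over a countable algebraically closed field of definition containing $k_x$. The locus $V'$ of $z$ over $k_x$ contains $T$, hence $y$, hence $V$. As $z \sim x$, we have $\dim V' \leq s$. Therefore $V' = V$, which proves the claim.

In particular, $V$ contains every slow curve through $y$. Next, the very general point of $V$ is conjugate to $y$ over $k_x$, and so is equivalent to $x$ and to $y$. The claim therefore applies to $T = \tau(V)$ for each $\tau \in \Aut(\C/k(y))$, and gives $\tau(V) = V$. Hence the smallest field of definition $k_V \supset k$ of $V$ lies in $k(y)$. It also lies in $k_x$.

Put $E' := \{ a \in k(X) : a(y) \in k_V \}$, a field isomorphic to $k_V$. Since $y \in V$, the field $k(y)$ has transcendence degree at most $s$ over $k_V$. Thus $\trdeg_k E' \geq d - s$. Each $a \in E'$ has $a(y) \in k_x$, so it is constant on $V$, and hence on every slow curve through $y$. Every slow curve is conjugate over $k$ to one through $y$. Thus $E' \subset E$, and $r \leq s$.
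\end{proof}

\subsection{Multiplicities}
Let $W$ be an irreducible variety of dimension $r$ over a countable algebraically closed field $k' \subset \C$. The elements of $k'(W) \otimes_{k'} \C \subset \C(W)$ are regular at every $k'$-generic point $z$, and $W$ is smooth there. Write $\ord_z$ for the order of vanishing on $W$ at $z$.

\begin{lemma} \label{diff}
Let $\mathcal{V} \subset k'(W)$ be a $k'$-vector space, and let $x, y \in W(\C)$ be $k'$-generic. Suppose that $\ord_x s \leq b$ for every $s \in \mathcal{V} \otimes \C$ with $s(y) \neq 0$. Then
$$
\ord_x s \leq \ord_y s + b \qquad \textrm{for every non-zero } s \in \mathcal{V} \otimes \C.
$$
\end{lemma}

\begin{proof}
A $k'$-derivation $\partial$ of $\C$ acts on $k'(W) \otimes \C$ through the second factor. This action, written $s \mapsto s^{\partial}$, preserves $\mathcal{V} \otimes \C$. Choose a transcendence basis $t_1, \ldots, t_r$ of $k'(W)$ over $k'$. It gives local coordinates at each $k'$-generic point $z$. The partial derivatives $D_i = \partial/\partial t_i$ act through the first factor, so they commute with $s \mapsto s^{\partial}$. The chain rule gives
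$$
\partial\big(s(z)\big) = s^{\partial}(z) + \sum_{i=1}^r \partial\big(t_i(z)\big) \, (D_i s)(z).
$$
Suppose that $s \neq 0$ and $a := \ord_z s \geq 1$. Applying this identity to $D^{\nu}s$, for multi-indices with $|\nu| \leq a - 1$, we find
$$
(D^{\nu} s^{\partial})(z) = - \sum_{i=1}^r \partial\big(t_i(z)\big) \, (D_i D^{\nu} s)(z).
$$
Hence $\ord_z s^{\partial} \geq a - 1$ for every $\partial$. Equality holds for a suitable $\partial$, because the $t_i(z)$ are algebraically independent over $k'$, so that the values $\partial(t_i(z))$ can be prescribed at will.

Now take a non-zero $s \in \mathcal{V} \otimes \C$. Applying $\ord_y s$ suitable derivations in succession, we obtain an $s' \in \mathcal{V} \otimes \C$ with $s'(y) \neq 0$ and $\ord_x s' \geq \ord_x s - \ord_y s$. By hypothesis, $\ord_x s' \leq b$.
\end{proof}

\subsection{The degree along the fibers}

\begin{lemma} \label{noslow}
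If $F$ is $\delta$-primitive and $\rho < \delta$, then there is no slow curve.
\end{lemma}

\begin{proof}
Suppose there is one, so that $r \geq 1$. Let $\pi : X \dashrightarrow B$ and $G$ be the factor defined by $E$. Take $x \sim y$ as in Lemma~\ref{chain}, joined by the points $x_0, \ldots, x_{\ell}$ and the slow curves $C_1, \ldots, C_{\ell}$.

Let $k' \subset k_x$ be the algebraic closure of $k(\pi(x))$, and let $W$ be the closure of the fiber of $\pi$ over $\pi(x)$. It is defined over $k'$ and has dimension $r$. It is irreducible because $E$ is algebraically closed in $k(X)$. A generic point of $X$ with image $\pi(x)$ has transcendence degree $r$ over $k'$, and so is a $k'$-generic point of $W$. Thus all the $x_i$ are $k'$-generic in $W$, and all the $C_i$ lie in $W$. By Lemma~\ref{chain}, the point $y$ is even $k_x$-generic in $W$.

Fix $j \geq 0$ and put $q := \lceil \rho^j \rceil$. Let $u = (u_1, \ldots, u_N)$ be the affine coordinates on $\proj^N$. For $m \geq 1$, let $\mathcal{V}_m \subset k'(W)$ be spanned by the products of a monomial of degree at most $mq$ in $u$ and a monomial of degree at most $m$ in $u \circ F^j$. A function $s \in \mathcal{V}_m \otimes \C$ has at most
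$$
b_i := m \, (q \deg_0 C_i + \deg_j C_i)
$$
poles on $\widetilde{C}_i$, counted with multiplicity. If $s(x_i) \neq 0$, it has at most $b_i$ zeros there, and so $\ord_{x_{i-1}} s \leq b_i$. The $C_i$ being slow, we have $\sum b_i \leq cmq$ with an integer $c$ independent of $j$ and $m$. Applying Lemma~\ref{diff} to each link of the chain gives
$$
\ord_x s \leq \ord_y s + cmq \qquad (0 \neq s \in \mathcal{V}_m \otimes \C).
$$
If $s$ is a non-zero element of $\mathcal{V}_m \otimes k_x$, then $s(y) \neq 0$. So the $k_x$-linear map that sends $s \in \mathcal{V}_m \otimes k_x$ to its jet of order $cmq$ at $x \in W(k_x)$ is injective. Hence
\begin{equation} \label{count}
\dim \mathcal{V}_m \leq \binom{cmq + r}{r}.
\end{equation}

Let $\Gamma \subset \proj^N \times \proj^N$ be the closure of the graph of $F^j|_W$, with its two hyperplane classes $H_0$ and $H_j$. Then $\dim \mathcal{V}_m$ is the Hilbert function of $\Gamma$ in bidegree $(mq, m)$, and is asymptotic to $(qH_0 + H_j)^r m^r/r!$. Letting $m \to \infty$ in~(\ref{count}), and using that both classes are nef, we obtain
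$$
r q^{r-1} \, (H_j \cdot H_0^{r-1}) \leq (qH_0 + H_j)^r \leq (cq)^r.
$$
Thus $(F^j|_W)^*H \cdot H^{r-1} = O(\rho^j)$. If $r = d$, this says $\delta \leq \rho$, a contradiction. If $r < d$, it says $\delta_1(F|\pi) \leq \rho < \delta$. Then~(\ref{product}) gives $\delta(G) = \delta$, contrary to the $\delta$-primitivity of $F$.
\end{proof}

\section{The auxiliary divisor} \label{auxiliary}

We prove Theorem~\ref{adjoint}. Two results on a smooth complex projective variety $Y$ of dimension $d$ are needed.
\begin{itemize}
\item[(a)] (Boucksom--Demailly--P\u{a}un--Peternell~\cite[Thms.~0.2 and 2.2]{bdpp}.) If a $\Q$-divisor $M$ is not pseudo-effective, then $M \cdot \Gamma < 0$ for the members $\Gamma$ of some family of irreducible curves that covers a dense open subset of $Y$.
\item[(b)] (Miyaoka--Mori~\cite{mm}, in the form of~\cite[Thm.~II.5.8]{kollar}.) Let $L$ be a nef $\Q$-divisor and $\Gamma$ an irreducible curve with $-K_Y \cdot \Gamma > 0$. Through each point of $\Gamma$ there passes a rational curve $C$ with
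$$
L \cdot C \leq 2d \, \frac{L \cdot \Gamma}{-K_Y \cdot \Gamma}.
$$
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{adjoint}]
On a model of level $n$, put $L := \frac{\epsilon}{2} \sum_{j=0}^n \rho^{-j} H_j$. This divisor is nef and big, so $K_Y + 2L$ is big as soon as $K_Y + L$ is pseudo-effective. Suppose then that for every $n \geq 1$ there is a model $Y$ of level $n$ on which $K_Y + L$ is not pseudo-effective. We construct a slow curve, in contradiction with Lemma~\ref{noslow}.

Fix a generic point $x \in X(\C)$. Every model is isomorphic to $X$ near $x$, so we may regard $x$ as a point of $Y(\C)$. By (a), there is an irreducible curve $\Gamma$ through some generic point with $-K_Y \cdot \Gamma > L \cdot \Gamma \geq 0$. After conjugating over $k$, we may assume that $x \in \Gamma$. By (b), there is a rational curve through $x$ of $L$-degree at most $2d$. Normalize it and project it to $X$. Since each $H_j$ is nef, we obtain a non-constant morphism $\phi : \proj^1 \to X_{\C}$ with
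\begin{equation} \label{finite}
\phi(0) = x, \qquad \deg (F^j \circ \phi) \leq \frac{4d}{\epsilon} \rho^j \quad (0 \leq j \leq n),
\end{equation}
where degrees are taken with respect to $H$.

Let $\mathcal{M}_n$ be the set of non-constant morphisms satisfying~(\ref{finite}). The set $\mathcal{M}_0$ is the set of complex points of a scheme of finite type. We check that $\mathcal{M}_n$ is Zariski-closed in it. Write $F^j = (g_0 : \cdots : g_N)$ with forms $g_i$ of a common degree $e$ over $k$. They do not all vanish at $x$. If $\phi$ is given by coprime binary forms of degree $b$, then
$$
\deg(F^j \circ \phi) = eb - \deg \gcd\big(g_0(\phi), \ldots, g_N(\phi)\big),
$$
and a lower bound on the degree of the greatest common divisor is a closed condition.

The closed sets $\mathcal{M}_0 \supset \mathcal{M}_1 \supset \cdots$ are all non-empty. By Noetherianity they have a common point $\phi$, and $\phi(\proj^1)$ is a slow curve.
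\end{proof}

\section{Ramification and the upper bound} \label{upper}

In this section $U$ is the complement of a reduced divisor $D_0 \subset X$, and $F : U \to U$ is a dominant morphism.

\subsection{The \'etale locus}
By the chain rule, the \'etale loci of the iterates satisfy $U_{m+1} = U_1 \cap F^{-1}(U_m) \subset U_m$. Hence
$$
\Lambda := \bigcup_{m \geq 1} \Oz(U_m)^{\times} \subset k(X)^{\times}
$$
is a group, and $F^*\Lambda \subset \Lambda$. The next lemma is in the spirit of the dynamical Iitaka fibration of the ramification divisor, which Meng and Zhang use for endomorphisms of projective varieties~\cite{mz}.

\begin{lemma} \label{units}
Suppose that $F$ is primitive and $\Lambda \neq k^{\times}$. Then either some $U_m$ is of log general type, or $\Lambda/k^{\times}$ is free of rank $d$ and each of its bases consists of algebraically independent functions.
\end{lemma}

\begin{proof}
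The field $k(\Lambda)$ is stable under $F^*$, so it has transcendence degree $d$. Choose algebraically independent $w_1, \ldots, w_d \in \Lambda$. Let $\Omega$ be the $k$-span of all the forms $\dlog f_1 \wedge \cdots \wedge \dlog f_d$ with $f_i \in \Lambda$. Then $\Omega \neq 0$, and $F^*$ maps $\Omega$ injectively to itself.

Suppose that $\dim \Omega \geq 2$. The ratios of elements of $\Omega$ generate a field other than $k$ that is stable under $F^*$, and hence has transcendence degree $d$. So there are $\omega_0, \ldots, \omega_d \in \Omega$ such that $\omega_1/\omega_0, \ldots, \omega_d/\omega_0$ are algebraically independent. For large $m$, the finitely many elements of $\Lambda$ involved are all units on $U_m$. If $X_1$ is a smooth compactification of $U_m$ with simple normal crossings boundary $D$, then the $\omega_i$ are sections of $K_{X_1} + D$. This divisor is therefore big, which means that $U_m$ is of log general type.

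Suppose that $\dim \Omega = 1$. For $f \in \Lambda$, write $\dlog f = \sum c_i \dlog w_i$ with $c_i \in k(X)$. By Cramer's rule the $c_i$ are ratios of elements of $\Omega$, so they are constants. Taking residues on $X$ gives $\mathrm{div} f = \sum c_i \, \mathrm{div}\, w_i$. Hence $\Lambda/k^{\times}$ is free of rank at most $d$. As $k(\Lambda)$ has transcendence degree $d$, the second alternative follows.
\end{proof}

\begin{lemma} \label{gentype}
If $F$ is primitive and does not restrict to an \'etale endomorphism of a dense open subset of $U$, then some $U_m$ is of log general type.
\end{lemma}

\begin{proof}
If $U_{m+1} = U_m$, then $F$ restricts to an \'etale endomorphism of $U_m$. So the $U_m$ decrease strictly. Let $K$ be a number field of definition for $X$, $U$ and $F$. The divisors $U \setminus U_m$ contain, in total, infinitely many prime divisors over $K$. The group $\mathrm{Pic}(X_K)$ is finitely generated, by the theorems of Mordell--Weil and N\'eron--Severi. Therefore $\Lambda/k^{\times}$ has infinite rank, and Lemma~\ref{units} applies.
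\end{proof}

\subsection{The upper bound}
Let $\Sigma = \mathcal{U}(\Oz_{K,S})$ be an integral set. If $D'$ is a divisor supported on the boundary of a smooth compactification of $U$, then
\begin{equation} \label{boundary}
N_S(D', x) = O(1) \qquad (x \in \Sigma).
\end{equation}
Indeed, the local heights vanish on $\Sigma$ at all but finitely many places, and they are bounded at each $v \notin S$ because $\mathcal{U}(\Oz_v)$ is compact. Whenever an auxiliary variety is not defined over $K$, we enlarge $K$ and replace $S$ by the places above it. This does not change the set $\Sigma$ or the normalized heights.

\begin{lemma} \label{negative}
Assume Conjecture~\ref{vojtaconj}, and suppose that $U_m$ is of log general type. There is a $c > 0$ such that, for every $n$, some model $Y$ of level $n$ satisfies
\begin{equation} \label{uppbnd}
h_{K_Y}(F^m x) \leq -c \, h(F^m x) + O(1) \quad \textrm{for almost all } x \in \Sigma.
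\end{equation}
The exceptional set and the $O(1)$ may depend on $n$.
\end{lemma}

\begin{proof}
Let $R$ be the closure in $X$ of the ramification divisor of $F^m : U \to U$, that is, of the divisor of its Jacobian determinant. Take a log resolution $\mu : X_1 \to X$ of $D_0 + R$ that is an isomorphism over $U_m$. The reduced boundary $D := X_1 \setminus U_m$ satisfies $D \leq \mu^*(D_0 + R)$, and $A := K_{X_1} + D$ is big. Conjecture~\ref{vojtaconj} for $(X_1, D)$, with $\epsilon = 1/2$, gives $N_S(D,x) \geq \frac{1}{2} h_A(x) - O(1)$ for almost all $x \in \Sigma$. By~(\ref{kodaira}) and~(\ref{boundary}), there is a $c_1 > 0$ with
\begin{equation} \label{ramified}
N_S(R, x) \geq 2c_1 h(x) - O(1) \quad \textrm{for almost all } x \in \Sigma.
\end{equation}
So far nothing depends on $n$.

Given $n$, let $Y$ be a resolution of the closure of the image of
$$
(F^0, \ldots, F^n) : U \to X^{n+1},
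$$
chosen to be an isomorphism over $U$. It is a model of level $n$ that contains $U$. In the same way, choose a smooth projective $Y' \to X$, an isomorphism over $U$, such that $F^m : U \to U$ extends to a morphism $\Phi : Y' \to Y$. Then
$$
K_{Y'} \sim \Phi^* K_Y + R',
$$
where the ramification divisor $R'$ of $\Phi$ is effective. It differs from the pull-back of $R$ by a divisor supported on $Y' \setminus U$. Hence, by~(\ref{boundary}) and~(\ref{ramified}), almost all $x \in \Sigma$ satisfy
$$
h_{R'}(x) \geq N_S(R', x) - O(1) \geq 2c_1 h(x) - O(1).
$$
Conjecture~\ref{vojtaconj} on $Y'$, with $D = 0$ and with $A$ the pull-back of $H$, gives $h_{K_{Y'}}(x) \leq c_1 h(x) + O(1)$ for almost all $x \in \Sigma$. Subtracting,
$$
h_{K_Y}(F^m x) = h_{K_{Y'}}(x) - h_{R'}(x) + O(1) \leq -c_1 h(x) + O(1).
$$
By~(\ref{step}) we may take $c := c_1 C_0^{-m}$.
\end{proof}

\section{Comparison and conclusion \\ of the proof of Theorem~\ref{main}} \label{conclusion}

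\subsection{Comparison}
We state this step for rational mappings, so that it can be used again in section~\ref{cmpl}.

\begin{lemma} \label{compare}
Let $F : X \dashrightarrow X$ be $\delta$-primitive and defined over a number field $K$. Let $\Sigma \subset X(K)$ be a subset of the domain of $F$ with $F(\Sigma) \subset \Sigma$. Suppose there are $m \geq 1$ and $c > 0$ such that~(\ref{uppbnd}) holds on some model of each level. Then:
\begin{itemize}
\item[(i)] For $1 < \sigma < \delta$ and each sufficiently large $n$, almost all $x \in \Sigma$ satisfy $h(F^n x) \geq \sigma^n h(x)$.
\item[(ii)] Every $P \in \Sigma$ with an admissible orbit has $\lim_n h(F^nP)^{1/n} = \delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $\sigma_1$, and rational numbers $\rho$ and $\epsilon > 0$, with
$$
\sigma < \sigma_1 < \rho < \delta, \qquad \frac{\epsilon}{1 - \sigma_1/\rho} \leq \frac{c}{2}.
$$
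Let $n_0$ be the level given by Theorem~\ref{adjoint}, and let $Y$ be a model of that level satisfying~(\ref{uppbnd}). Write $y := F^m x$. By~(\ref{kodaira}), almost all $x \in \Sigma$ satisfy
$$
h_{K_Y}(y) + \epsilon \sum_{j=0}^{n_0} \rho^{-j} h(F^j y) \geq -O(1).
$$
Together with~(\ref{uppbnd}), this gives
$$
c \, h(y) \leq \epsilon \sum_{j=0}^{n_0} \rho^{-j} h(F^j y) + O(1).
$$
If $h(F^j y) \leq \sigma_1^j h(y)$ for all $j \leq n_0$, then the right side is at most $\frac{c}{2} h(y) + O(1)$, so $h(y)$ is bounded. By Northcott's theorem this leaves finitely many $y$. Hence there is a proper closed subset $Z \subset X$ such that, for each $x \in \Sigma \setminus Z$,
\begin{equation} \label{jump}
h(F^{m+j} x) \geq \sigma_1^j \, h(F^m x) \quad \textrm{for some } 1 \leq j \leq n_0.
\end{equation}

Let $n \geq m$. Almost all $x \in \Sigma$ have $F^i x \notin Z \cup \Con(F)$ for $0 \leq i \leq n$. For such an $x$, repeated use of~(\ref{jump}) yields an index $t$ with $n \leq t < n + n_0$ and $h(F^t x) \geq \sigma_1^{t-m} h(F^m x)$. By~(\ref{step}),
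$$
h(F^n x) \geq C_0^{-n_0} h(F^t x) \geq C_0^{-n_0 - m} \sigma_1^{n-m} h(x).
$$
This is at least $\sigma^n h(x)$ once $n$ is large.

(ii) In view of the upper bound~\cite{matupper}, we may assume $\delta > 1$, and it is enough to show that $\liminf_t h(F^tP)^{1/t} \geq \sigma$ for each $\sigma \in (1, \delta)$. Fix an $n$ as in (i), with exceptional set $Z'$.

By Bell, Ghioca and Tucker~\cite{bgt}, the set $\{ t : F^tP \in Z' \}$ is the union of finitely many infinite arithmetic progressions and a set of density zero. No progression can occur, since finitely many images of $Z'$ and finitely many points would then cover the orbit. So $F^{in}P \in Z'$ for only $o(I)$ of the indices $i < I$.

At the other indices $i$ we have $h(F^{(i+1)n}P) \geq \sigma^n h(F^{in}P)$. At every large index, admissibility and~(\ref{step}) give $h(F^{(i+1)n}P) \geq C_0^{-n} h(F^{in}P)$. Multiplying these inequalities, we get $h(F^{In}P) \geq \sigma^{In - o(I)}$. The times between consecutive multiples of $n$ are covered by~(\ref{step}).
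\end{proof}

Theorem~\ref{integral} now follows from Lemmas~\ref{gentype}, \ref{negative} and~\ref{compare}.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $U = \A^d$, and let $J$ be the Jacobian determinant of $F$. The group $\Lambda$ is generated by $k^{\times}$ and the irreducible factors of the polynomials $J \circ F^j$, $j \geq 0$. In particular $\Lambda \neq k^{\times}$. If some $U_m$ is of log general type, the first assertion is Theorem~\ref{integral}~(ii).

Otherwise, by Lemma~\ref{units}, there are exactly $d$ such irreducible factors $p_1, \ldots, p_d$ up to scalars, and $\Pi := (p_1, \ldots, p_d) : \A^d \to \A^d$ is dominant. Since $F^*\Lambda \subset \Lambda$,
$$
p_i \circ F = \gamma_i \prod_{j=1}^d p_j^{a_{ij}}, \qquad \gamma_i \in k^{\times}, \quad a_{ij} \in \Z_{\geq 0}.
$$
Thus $\Pi \circ F = G \circ \Pi$ for a monomial mapping $G$ with coefficients $\gamma_i$. It is dominant, so $\det(a_{ij}) \neq 0$, and $\delta(G) = \delta$ by~(\ref{product}). No column of $(a_{ij})$ is zero, so $F$ maps the hypersurface $p_1 \cdots p_d = 0$ into itself. A dense orbit therefore never meets this hypersurface, and $\Pi(P)$ has a dense $G$-orbit in $\mathbb{G}_m^d$.

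Matsuzawa and Sano~\cite{ms} proved that $\lim_n h(G^nQ)^{1/n} = \delta(G)$ for every dense orbit of a surjective self-morphism $G$ of a semi-abelian variety. We apply this with $Q = \Pi(P)$. Since $h(\Pi(x)) \ll h(x)$, the first assertion follows in this case too.

Now let $\lambda$ be a non-constant rational function. The field generated by all the $\lambda \circ F^j$ is stable under $F^*$, so it has transcendence degree $d$. Hence, for some $t$, the mapping $x \mapsto (\lambda(F^j x))_{0 \leq j \leq t}$ is generically finite onto its image. By~(\ref{kodaira}),
$$
h(x) \ll \max_{0 \leq j \leq t} h(\lambda(F^j x))
$$
for almost all $x$, and so for infinitely many points of the orbit. The first assertion now gives $\limsup_n h(\lambda(F^nP))^{1/n} \geq \delta$. The reverse inequality follows from $h(\lambda(x)) \ll h(x)$.
\end{proof}

\section{Complements} \label{cmpl}

\subsection{Rational mappings}
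For a rational mapping there is no notion of integral orbit. A condition on a single ramification divisor can take its place.

Let $v$ be a divisorial valuation of $k(X)$, that is, the order of vanishing along a prime divisor on some smooth model of $X$. Then $v \circ F^* = e(v) \cdot F(v)$ for a unique divisorial valuation $F(v)$ and a positive integer $e(v)$, the ramification index. Each divisorial valuation has a finite, non-empty set of preimages under $F$. Let $p_g(v)$ be the geometric genus of a smooth projective model of the residue field of $v$. This field is finite over the residue field of $F(v)$, so $p_g(v) \geq p_g(F(v))$.

\begin{thm} \label{rational}
Assume Conjecture~\ref{vojtaconj} with $D = 0$. Let $F : X \dashrightarrow X$ be primitive and defined over a number field $K$. Suppose there is a divisorial valuation $v_0$ with $e(v_0) \geq 2$ and $p_g(v_0) > 0$ that has infinitely many iterated preimages under $F$. Then both conclusions of Lemma~\ref{compare} hold for the set $\Sigma$ of all $K$-points with a well-defined orbit. In particular, every admissible orbit in $X(\bar{\Q})$ has $\lim_n h(F^nP)^{1/n} = \delta$.
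\end{thm}

The condition on the preimages is automatic if $v_0$ is not periodic.

\begin{proof}
Put $\mathcal{E}_m := \bigcup_{0 \leq j < m} F^{-j}(v_0)$. Each $v \in \mathcal{E}_m$ has $p_g(v) > 0$, and has ramification index at least $2$ for $F^m$. Let $\Omega_m$ be the space of rational $d$-forms $\omega$ with $\ord_v \omega \geq -1$ for $v \in \mathcal{E}_m$, and $\ord_v \omega \geq 0$ for all other divisorial valuations $v$. The formula
\begin{equation} \label{hurwitz}
\ord_v (F^*\omega) + 1 = e(v) \, \big( \ord_{F(v)} \omega + 1 \big)
\end{equation}
shows that $F^*\Omega_m \subset \Omega_{m+1}$.

Choose a smooth projective birational model $X_1 \to X$ on which the members of $\mathcal{E}_m$ are disjoint smooth divisors, with sum $E_1$. The pair $(X_1, E_1)$ is canonical~\cite[Cor.~2.31]{km}. That is, for every smooth projective birational model $\mu : Y' \to X_1$, with $E'$ the strict transform of $E_1$,
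\begin{equation} \label{canonical}
K_{Y'} + E' \geq \mu^*(K_{X_1} + E_1).
\end{equation}
Hence $\Omega_m = H^0(X_1, K_{X_1} + E_1)$. The residue sequence gives
$$
\dim \Omega_m \geq \sum_{v \in \mathcal{E}_m} p_g(v) - h^1(X_1, K_{X_1}) \geq |\mathcal{E}_m| - h^{d-1}(X, \Oz_X),
$$
which tends to infinity. The ratios of elements of $\bigcup_m \Omega_m$ therefore generate a field other than $k$ that is stable under $F^*$. By primitivity it has transcendence degree $d$. So we can fix $m$ and $X_1$ such that $A := K_{X_1} + E_1$ is big, and then a $c_1 > 0$ with $h_A \geq 2c_1 h - O(1)$ at almost all points.

Let $Y$ be a model of any level. Choose $\mu : Y' \to X_1$ as above such that $F^m$ induces a morphism $\Phi : Y' \to Y$. Write $K_{Y'} \sim \Phi^*K_Y + R'$, with $R'$ the ramification divisor. Applying~(\ref{hurwitz}) for $F^m$ to local generators of the canonical sheaf of $Y$, we see that $R' \geq E'$. By~(\ref{canonical}), the class
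$$
2K_{Y'} - \Phi^*K_Y - \mu^*A \sim (R' - E') + (K_{Y'} + E' - \mu^*A)
$$
is effective. Conjecture~\ref{vojtaconj} gives $2h_{K_{Y'}} \leq c_1 h + O(1)$ at almost all $K$-points. Hence $h_{K_Y}(F^m x) \leq -c_1 h(x) + O(1)$ for almost all $x \in \Sigma$. This gives~(\ref{uppbnd}) with $c = c_1 C_0^{-m}$, and Lemma~\ref{compare} applies. The last assertion follows on enlarging $K$.
\end{proof}

\subsection{Nonlinear recurrences}
Primitivity can sometimes be read off from the topological degree.

\begin{corol}
Assume Conjecture~\ref{vojtaconj}. Let $p$ be a prime and let $g \in \bar{\Q}[x_1, \ldots, x_d]$ have total degree less than $p$. Then Conjecture~\ref{silverconj} holds for
$$
F(x_1, \ldots, x_d) = \big( x_2, \ldots, x_d, \ x_1^p + g(x_1, \ldots, x_d) \big).
$$
\end{corol}

\begin{proof}
The mapping $F$ is finite of degree $\delta_d = p$. By Corollary~\ref{proper}, we need only check that it is primitive.

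Take an absolute value on $k(x_1, \ldots, x_d)$ that is trivial on $k$, and write $\|x\| := \max(1, |x_1|, \ldots, |x_d|)$. Put $(x_{d+1}, \ldots, x_{2d}) := F^d x$. The relations $x_i^p = x_{i+d} - g(x_i, \ldots, x_{i+d-1})$, for $1 \leq i \leq d$, give
$$
\|x\|^p \leq \max\big( \|x\|, \|F^d x\| \big)^{p-1}.
$$
Hence $\|F^d x\| \geq \|x\|^{\ell}$ with $\ell := p/(p-1)$, and by iteration $\|F^{dn} x\| \geq \|x\|^{\ell^n}$. Applied to divisorial valuations, this shows that $H_{dn} - \ell^n H_0$ is effective on a model of level $dn$. Intersecting with $H_{dn}^{d-1}$ gives $p^{dn} \geq \ell^n \, (H_{dn}^{d-1} \cdot H_0)$. Therefore $\delta_{d-1} < p$.

Suppose $F$ has a factor $G$ with $0 < b := \dim B < d$. Replacing $k(B)$ by its algebraic closure in $k(X)$, we may assume that the general fiber of $\pi$ is irreducible. By~(\ref{product}), $p = \delta_b(G) \, \delta_{d-b}(F|\pi)$. Both terms are topological degrees, so one of them equals $p$. Then~(\ref{product}) with $i = d-1$ gives $\delta_{d-1} \geq p$, a contradiction.
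\end{proof}

For example, let $d \geq 2$ and consider the recurrence $a_{n+d} = a_n^3 + a_{n+d-1}^2$. Here $\deg F^n = 3 \cdot 2^{n-1}$ for $n \geq 1$. Under Vojta's conjecture, every Zariski-dense orbit thus has $h(F^nP) = 2^{n + o(n)}$. In this example $2 = \mu_1 > \mu_2 \geq \cdots \geq \mu_d > 1$, since $\mu_1 \cdots \mu_d = 3$ and $\delta_{d-1} < 3$.

\subsection{The hypotheses of the height inequality} \label{sharp}
Some ramification is necessary in Theorem~\ref{integral}~(i). Let $F$ be a polynomial automorphism, and choose $K$ and $S$ so that $F$ and $F^{-1}$ are defined over $\Oz_{K,S}$. Take $x = F^{-n}(ty)$, with $y \in \Z^d$ general and $t$ a large integer. As $t \to \infty$, the ratio $h(F^n x)/h(x)$ tends to $1/\deg F^{-n} \leq 1$. So the inequality fails on a Zariski-dense set of integral points.

Nor can $\Sigma$ be replaced by the set of all algebraic points. Suppose that a polynomial mapping satisfies $h(F^n x) \geq \sigma^n h(x)$ for almost all $x \in \A^d(\bar{\Q})$. Comparing heights on the preimage under $F^n$ of a general line gives $H_n^d \geq \sigma^n (H_n^{d-1} \cdot H_0)$. If this holds for all large $n$, then $\sigma \leq \mu_d$. Thus on algebraic points one cannot exceed the smallest ratio $\mu_d$, whereas Theorem~\ref{integral} reaches the largest ratio $\mu_1$ on integral points.

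\begin{thebibliography}{99}

\bibitem{bgt} J.~P. Bell, D. Ghioca, T.~J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. \textbf{53} (2015), 313--328.

\bibitem{bdpp} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{campana} F. Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 539--545.

\bibitem{dang} N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. London Math. Soc. \textbf{121} (2020), 1268--1310.

\bibitem{dimitrov} V. Dimitrov, \emph{Silverman's conjecture for additive polynomial mappings}, arXiv:1511.04061.

\bibitem{dn} T.-C. Dinh, V.-A. Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011), 817--840.

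\bibitem{ekl} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{jw} M. Jonsson, E. Wulcan, \emph{Canonical heights for plane polynomial maps of small topological degree}, Math. Res. Lett. \textbf{19} (2012), 1207--1217.

\bibitem{ks} S. Kawaguchi, J.~H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. \textbf{713} (2016), 21--48.

\bibitem{kollar} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem{kmm} J. Koll\'ar, Y. Miyaoka, S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem{km} J. Koll\'ar, S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{levin} A. Levin, \emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, arXiv:2612.27652.

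\bibitem{looper} N.~R. Looper, \emph{Dynamical uniform boundedness and the $abc$-conjecture}, Invent. Math. \textbf{225} (2021), 1--44.

\bibitem{matupper} Y. Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. \textbf{142} (2020), 1797--1820.

\bibitem{survey} Y. Matsuzawa, \emph{Recent advances on Kawaguchi--Silverman conjecture}, arXiv:2311.15489.

\bibitem{matgeneric} Y. Matsuzawa, \emph{Existence of arithmetic degrees for generic orbits and dynamical Lang--Siegel problem}, arXiv:2407.03097.

\bibitem{ms} Y. Matsuzawa, K. Sano, \emph{Arithmetic and dynamical degrees of self-morphisms of semi-abelian varieties}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 1655--1672.

\bibitem{mw} Y. Matsuzawa, L. Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, Trans. Amer. Math. Soc. \textbf{377} (2024); arXiv:2212.05804.

\bibitem{mz} S. Meng, D.-Q. Zhang, \emph{Advances in the equivariant minimal model program and their applications in complex and arithmetic dynamics}, arXiv:2311.16369.

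\bibitem{mzhong} S. Meng, G. Zhong, \emph{Kawaguchi--Silverman conjecture for int-amplified endomorphism}, arXiv:2408.00566.

\bibitem{mm} Y. Miyaoka, S. Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem{nadel} A.~M. Nadel, \emph{The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. \textbf{4} (1991), 681--692.

\bibitem{openai} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

\bibitem{silequi} J.~H. Silverman, \emph{Height estimates for equidimensional dominant rational maps}, J. Ramanujan Math. Soc. \textbf{26} (2011), 145--163.

\bibitem{silverman} J.~H. Silverman, \emph{Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 647--678.

\bibitem{vojta} P. Vojta, \emph{Diophantine Approximations and Value Distribution Theory}, Lecture Notes in Math. \textbf{1239}, Springer, 1987.

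\bibitem{yasufuku} Y. Yasufuku, \emph{Integral points and relative sizes of coordinates of orbits in $\proj^N$}, Math. Z. \textbf{279} (2015), 1121--1141.

\end{thebibliography}

\end{document}
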